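# The quarter-circle law for an arbitrary network of random bonds: the optimal error bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the dynamical matrix $M=AA^T$ proposed by Beltukov and Parshin as a model of vibrations in amorphous solids. Here $A$ is a real $N\times N$ random matrix with $n$ nonzero elements in each row. We prove that the fraction of modes below any frequency differs from its quarter-circle value by at most $C\log n/n$. The probability of a larger deviation $x$ is at most $e^{-cnx}$. The constants depend only on the fourth moment of the elements, and not on the size of the system or the topology of the bonds. The result covers randomly placed bonds, lattices in any dimension, every regular network, and every doubly stochastic profile of variances. It includes zero frequency and the upper edge of the spectrum. No smaller bound holds uniformly in $N$. For elements with only a finite variance we obtain a bound of Berry–Esseen type.

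## I. Introduction

Most vibrational modes of a glass are not plane waves [1], so their density cannot be found from a dispersion law. Beltukov and Parshin [2] described them by a dynamical matrix $M=AA^T$, which is mechanically stable for any choice of the sparse random matrix $A$. Their main result is that for $n\gg1$ nonzero elements per row the density of states is a quarter circle. They derived it by perturbation theory for a dense matrix and then substituted the variance of the sparse one. From numerical results they concluded that the topology of the bonds matters little.

In a solid, however, $n$ is fixed and $N$ is macroscopic. The quarter circle is then only an approximation, and for small $n$ it visibly fails at low frequencies [2]. The question is how large the error can be at fixed $n$, and whether it can grow with $N$ or depend on the network.

Convergence without a rate is classical for dense, band and diluted matrices [3–5]. For diluted Wishart matrices the $1/n$ correction to the moments is known [6]. For dense matrices the error of the integrated density of states is $1/N$ up to logarithms [7], and the low-frequency edge has been analyzed in detail [8]. For independently diluted matrices Götze and Tikhomirov obtained an error of order $n^{-1/2}$ [9].

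Local laws give finer information, but they require $n$ to grow with $N$. For general variance profiles the laws of Ref. [10] assume $n\ge N^{\delta}$ and lose a small power of $N$. Recent work on Erdős–Rényi graphs reaches degrees that are powers of $\log N$ [11, 12]. Comparison with free probability [13] applies to arbitrary networks of any size. Its errors contain a high inverse power of the frequency resolution, so it gives only a small power of $1/n$ for the number of modes. To our knowledge, a bound of order $1/n$ up to logarithms, uniform in $N$ and in the network, has not been available.

We prove such a bound, with the optimal power of the logarithm. We add the columns of $A$ one at a time and compensate each of them by changing a complex diagonal matrix. This is a version of Pastur's method of characteristics [14]. Random characteristics were used by von Soosten and Warzel [15], and a jump process in place of Brownian motion by Henheik and Knowles [11]. Rank-one updates with a moving spectral parameter go back to Ref. [16], and the compensation resembles the coherent potential approximation [17].

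The new difficulty is that at fixed $n$ a large system always contains regions where the approximation fails. We use a separate characteristic at each site, together with a stopping rule that keeps such regions from spreading.

## II. Random dynamical matrices and the main result

The eigenfrequencies $\omega_1,\dots,\omega_N\ge0$ are the square roots of the eigenvalues of $M=AA^T$. We normalize $A$ so that each row has unit mean square length. In the notation of Ref. [2], frequencies are thus measured in units of $V\sqrt n$. Put

$$
\mathcal N(\omega)=\frac{\#\{i:\omega_i\le\omega\}}{N},\qquad 
\mathcal N_0(\omega)=\frac1\pi\int_0^{\min(\omega,2)}\sqrt{4-y^2}\,dy,\qquad 
\Delta=\sup_{\omega\ge0}|\mathcal N(\omega)-\mathcal N_0(\omega)| .
$$

Angular brackets denote averages. We consider two models, each with an effective number of bonds $\nu$.

**Model I (arbitrary topology).** The elements $A_{jk}$ are independent with zero mean. Their variances $s_{jk}$ and fourth moments satisfy

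$$
\sum_j s_{jk}=\sum_k s_{jk}=1,\qquad \langle A_{jk}^4\rangle\le s_{jk}/\nu . \tag{2.1}
$$

It follows that $s_{jk}\le1/\nu$ and $N\ge\nu$.

For example, let $\alpha$ be a random variable with zero mean and unit variance. Place independent copies of $\alpha/\sqrt n$ on any *regular pattern*, that is, a set of positions with $n$ in each row and $n$ in each column. Then (2.1) holds with $\nu=n/\langle\alpha^4\rangle$. It also holds with this $\nu$ if each position is occupied independently with probability $n/N$.

**Model II (the sparse matrix of Ref. [2]).** In each row, independently, we choose $n$ positions uniformly at random and fill them with independent copies of $\alpha/\sqrt n$. Again $\nu=n/\langle\alpha^4\rangle$.

**Theorem.** *There are absolute constants $C,c>0$ such that in both models, for every $\nu\ge2$ and every $N$,*

$$
\operatorname{Prob}(\Delta>x)\le e^{-c\nu x}\quad\text{for all } x\ge C\,\frac{\log\nu}{\nu}. \tag{2.2}
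$$

*In particular, $\langle\Delta\rangle\le C\log\nu/\nu$.*

The proof for Model I occupies Sections III–V. Section VI treats Model II and elements without a fourth moment. Section VII treats lattices, and Section VIII gives lower bounds.

Below, $C$ and $c$ are positive absolute constants that may change from line to line. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert–Schmidt norm. We use the standard *rank inequality*: a change of $A$ of rank $r$ changes $\mathcal N(\omega)$ by at most $r/N$ (Ref. [18], Theorem A.44).

## III. Fluctuations of quadratic forms

Let $a_1,\dots,a_N$ be the columns of $A$, so that $M=\sum_k a_ka_k^T$. The matrices $D_k=\langle a_ka_k^T\rangle=\operatorname{diag}(s_{1k},\dots,s_{Nk})$ satisfy

$$
\operatorname{tr}D_k=1,\qquad \|D_k\|\le1/\nu,\qquad \sum_kD_k=1 . \tag{3.1}
$$

The derivation will use only (3.1), the independence of the columns, and the following lemma. Put $\psi(x)=\min(|x|,|x|^2)$.

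**Lemma 1.** *Let $a$ be a column and $D=\langle aa^T\rangle$. For a complex symmetric matrix $B$ and a vector $u\in\mathbb C^N$ put $\xi_B=a^TBa-\operatorname{tr}DB$, $b=\operatorname{tr}DBB^*$ and $y=u^*Du$. Then*

$$
\langle|\xi_B|^2\rangle\le \frac{Cb}{\nu},\qquad |\langle(u^Ta)^2\xi_B\rangle|\le \frac{C\|B\|y}{\nu}, \tag{3.2}
$$

*and, if $\|B\|\le\nu$,*

$$
\langle|u^Ta|^2\psi(\xi_B)\rangle\le \frac{C(b+\|B\|)y}{\nu}. \tag{3.3}
$$

*Proof.* In this proof $a_j$ denotes the $j$th coordinate of $a$, and $s_j$ its variance. By (2.1),

$$
\sum_{j,l}s_js_l|B_{jl}|^2\le b/\nu,\qquad \sum_j\langle a_j^4\rangle|B_{jj}|^2\le b/\nu .
$$

This gives the first bound in (3.2). The second follows from the identity

$$
\langle(u^Ta)^2\xi_B\rangle=2u^TDBDu+\sum_ju_j^2B_{jj}\big(\langle a_j^4\rangle-3s_j^2\big).
$$

For (3.3) split $B_{jj}a_j^2=f_j+f_j'$, where $f_j=B_{jj}a_j^2$ if $|B_{jj}|a_j^2\le1$ and $f_j=0$ otherwise. Then $\xi_B=\xi_0+\xi_1+\xi_2$ with

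$$
\xi_0=\sum_{j\ne l}B_{jl}a_ja_l,\qquad \xi_1=\sum_j(f_j-\langle f_j\rangle),\qquad \xi_2=\sum_j(f'_j-\langle f'_j\rangle).
$$

We have $\psi(\xi_B)\le9(|\xi_0|^2+|\xi_1|^2+|\xi_2|)$, and we treat the three terms in turn. First,

$$
(u^Ta)\xi_0=\sum_{p,j,l\ \rm distinct}u_pB_{jl}a_pa_ja_l+2\sum_{j\ne l}u_jB_{jl}(a_j^2-s_j)a_l+2\sum_{j\ne l}u_js_jB_{jl}a_l .
$$

By independence, the three terms have mean squares at most $6yb/\nu$, $8y\|B\|^2/\nu^2$ and $4yb/\nu$.

Next put $\zeta_j=f_j-\langle f_j\rangle$. Then $\sum_j\langle|\zeta_j|^2\rangle\le b/\nu$. Since $|f_j|\le\min(1,\|B\|a_j^2)$, we also have $\langle a_j^2|\zeta_j|^2\rangle\le4\|B\|s_j/\nu$. Write

$$
(u^Ta)\xi_1=\sum_{j\ne l}u_ja_j\zeta_l+\sum_ju_ja_j\zeta_j .
$$

The first sum has mean square at most $2yb/\nu$. The second has squared mean at most $yb/\nu$ and variance at most $4y\|B\|/\nu$.

Finally, $\langle|f_j'|\rangle\le|B_{jj}|^2\langle a_j^4\rangle$ and $\langle|u^Ta|^2|f_j'|\rangle\le y\langle|f_j'|\rangle+|u_j|^2\|B\|\langle a_j^4\rangle$. Hence $\langle|u^Ta|^2|\xi_2|\rangle\le y(2b+\|B\|)/\nu$. ∎

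The lemma remains valid when $a$ and $D$ are replaced by $Pa$ and $PD$, where $P$ projects onto a set of coordinates. To see this, apply it to $PBP$ and $Pu$.

We also need a standard consequence of Freedman's martingale inequality [19].

**Lemma 2.** *Let $\delta_t$ be an adapted complex sequence, and let $\langle\cdot\rangle_t$ denote the average conditional on the past before step $t$. Suppose that almost surely $|\delta_t|\le K$, $\sum_t|\langle\delta_t\rangle_t|\le Kv$ and $\sum_t\langle|\delta_t|^2\rangle_t\le Kv$, where $v\ge1$. Then, for some $c=c(K)>0$,*

$$
\Big\langle\exp\Big(c\max_t\Big|\sum_{s\le t}\delta_s\Big|\Big)\Big\rangle\le e^{v}.
$$

Indeed, Freedman's inequality for the real and imaginary parts shows that the maximum exceeds $K'v+x$ with probability at most $4e^{-x/K'}$, where $K'$ depends only on $K$.

## IV. Building the matrix column by column

Let $F_0$ be the distribution function of the semicircle law on $[-2,2]$, and let $m=\int(y-z)^{-1}dF_0(y)$. Then $m=-1/(z+m)$ and $|m|\le1$. Fix $z=\omega+i\eta$ with $|\omega|\le2$ and $0<\eta\le1$, and assume that

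$$
\epsilon:=\eta\rho\ \ge\ L\,\frac{\log\nu}{\nu},\qquad\text{where }\rho=\operatorname{Im}m . \tag{4.1}
$$

Here $L$ is a large absolute constant, chosen after all the others. In particular $\nu$ is large and $\eta,\rho\ge\epsilon$. We call an event *rare* if its probability is at most $\nu^Ce^{-c\nu\epsilon}$. We call the row indices $j$ *sites*.

### The order of the columns

There are $R=\lceil\log\nu\rceil$ rounds, numbered $r=0,\dots,R-1$, of $N$ steps each. At every step we draw a column index uniformly at random, independently of everything else. The past consists of the indices drawn so far and the corresponding columns.

Let $U_r$ be the set of indices not drawn before round $r$, for $0\le r\le R$. Put

$$
\tau_j(r)=\sum_{k\in U_r}s_{jk},\qquad p_r=\langle\tau_j(r)\rangle=(1-1/N)^{rN},\qquad \eta_r=\eta+\rho p_r,\qquad \lambda_r=\frac1{\nu\eta_r}.
$$

We have $p_{r+1}\ge p_r/4$, $p_R\le1/\nu$ and $\lambda_r\le\rho/(L\log\nu)$.

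### The rule

After step $t$ we have matrices

$$
X_t=\widetilde M_t/z-Z_t,\qquad G_t=X_t^{-1}.
$$

The matrix $\widetilde M_t\ge0$ collects the columns already added. The diagonal matrix $Z_t$ is an effective medium that stands in for the others. Initially $\widetilde M_0=0$ and $Z_0=z+m$, so that $G_0=m$.

For each column $l$ put $q_l(t)=\operatorname{tr}D_lG_t$. Let $\theta_l$ be the first $t$ for which $|q_l(t)-m|>\rho/10$.

Consider step $t$ in round $r$, and write $X,G,Z$ for the matrices before it. A site $j$ is *active* if

$$
\tau_j(r)\le2\eta_r/\rho\quad\text{and}\quad\operatorname{Im}Z_{jj}\ge\eta_r/10 . \tag{4.2}
$$

Let $P$ be the projection onto the active sites. The drawn column $k$ is *accepted* if it is drawn for the first time, $\theta_k\ge t$, and $\operatorname{tr}(1-P)D_k\le\nu^{-3}$. If it is not accepted, nothing changes. If it is accepted, put

$$
a=Pa_k,\qquad D=PD_k,\qquad q=\operatorname{tr}DG,\qquad \sigma=\sigma_k=-\frac1{z+q},
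$$

$$
\widehat G=(X+\sigma D)^{-1},\qquad \hat q=\operatorname{tr}D\widehat G,\qquad \xi=a^T\widehat Ga-\hat q,\qquad \chi=\mathbf 1\{|\xi|\le1/2\},
$$

and make the changes

$$
Z\to Z-\sigma D,\qquad \widetilde M\to\widetilde M+\chi aa^T. \tag{4.3}
$$

### Deterministic bounds

Throughout round $r$ we have $\operatorname{Im}Z_{jj}\ge\eta_r/20$ at every site. Since $\operatorname{Im}(1/z)<0$ and $\operatorname{Im}G=-G^*(\operatorname{Im}X)G=-G(\operatorname{Im}X)G^*$, this implies

$$
\|G\|\le\frac{20}{\eta_r}\le\nu,\qquad G^*G\le\frac{20}{\eta_r}\operatorname{Im}G,\qquad GG^*\le\frac{20}{\eta_r}\operatorname{Im}G . \tag{4.4}
$$

The bound on $\operatorname{Im}Z_{jj}$ follows by induction. If (4.4) holds before an accepted step, then $|q-q_k(t-1)|\le\nu^{-2}$. Hence $|q-m|\le\rho/9$, and $|\sigma|\le2$ because $|z+m|\ge1$. The step changes $Z_{jj}$ only at active sites, and by at most $2/\nu\le\eta_r/20$. Finally, $\eta_r$ decreases with $r$.

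The bounds (4.4) also hold for $G^{\kappa}=(X+\kappa\sigma D)^{-1}$ with $0\le\kappa\le1$, and in particular for $\widehat G$. All these matrices are complex symmetric.

Write $\lambda=\lambda_r$. The resolvent identity gives

$$
D^{1/2}G=(1+\kappa\sigma D^{1/2}GD^{1/2})D^{1/2}G^{\kappa},\qquad \|\sigma D^{1/2}GD^{1/2}\|\le C\lambda\le1/2 .
$$

Together with (4.4) this yields

$$
(G^{\kappa})^*DG^{\kappa}\le4G^*DG,\qquad \operatorname{tr}G^*DG\le C\rho/\eta_r . \tag{4.5}
$$

By the Cauchy–Schwarz inequality and Lemma 1 we obtain

$$
|\operatorname{tr}DG^{\kappa}-q|\le2|\operatorname{tr}DGDG^{\kappa}|\le C\rho\lambda,\qquad \langle|\xi|^2\rangle\le C\rho\lambda . \tag{4.6}
$$

Here and in the next lemma the average is over the new column only. In particular $|z+\hat q|\ge4/5$, and $|z+\hat q+\xi|\ge3/10$ when $\chi=1$.

### One step

The two changes in (4.3) cancel on average, in the following sense.

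**Lemma 3.** *For an accepted step and any column $l$, put $\delta=q_l(t)-q_l(t-1)$ and $w=\operatorname{tr}(D_lG^*DG)$. Then*

$$
|\delta|\le C\lambda,\qquad |\langle\delta\rangle|\le C\lambda w,\qquad \langle|\delta|^2\rangle\le C\lambda^2w .
$$

*Proof.* By (4.5), $w\le C\lambda$. Put $u_j=\widehat Ge_j$, where $e_j$ is the $j$th basis vector, and

$$
B=\widehat GD_l\widehat G=\sum_js_{jl}u_ju_j^T .
$$

By (4.5), $\sum_js_{jl}\,u_j^*Du_j\le4w$. Consequently $|\operatorname{tr}DB|\le4w$ and $|\operatorname{tr}BDGD|\le C\lambda w$.

The identity $G=\widehat G+\sigma\widehat GD\widehat G+\sigma^2\widehat GDGD\widehat G$ and the rank-one inversion formula give

$$
\delta=-\frac{\chi\,a^TBa}{z+\hat q+\xi}+\frac{\operatorname{tr}DB}{z+q}-\sigma^2\operatorname{tr}BDGD . \tag{4.7}
$$

The last two terms are $O(w)$. For the first, (4.4) gives

$$
|a^TBa|\le\|\widehat Ga\|^2/\nu\le C\lambda\operatorname{Im}(a^T\widehat Ga)\le C\lambda|z+\hat q+\xi| .
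$$

This proves the bound on $|\delta|$.

Now define

$$
h=\frac{\chi}{z+\hat q+\xi}-\frac1{z+\hat q}.
$$

Considering the cases $\chi=1$ and $\chi=0$ separately, we find

$$
h=-\frac{\xi}{(z+\hat q)^2}+O(\psi(\xi)),\qquad |h|\le C\min(1,|\xi|).
$$

By (4.6), Eq. (4.7) becomes

$$
\delta=-\frac{\xi_B}{z+\hat q}-h\,a^TBa+O(\lambda w). \tag{4.8}
$$

The first term has zero mean. Apply Lemma 1 to the matrix $\widehat G$ and the vector $u_j$. Both $b$ and $\|\widehat G\|$ are at most $C/\eta_r$, so

$$
|\langle h\,(u_j^Ta)^2\rangle|\le C\lambda\,u_j^*Du_j .
$$

Summing with the weights $s_{jl}$ proves the bound on $\langle\delta\rangle$.

Finally, (4.8) gives $|\delta|\le C|\xi_B|+Cw|\xi|+C\lambda w$. By Lemma 1,

$$
\langle|\xi_B|^2\rangle\le\frac C\nu\|D^{1/2}\widehat GD_l\widehat G\|_2^2\le\frac C\nu\|D_l\|\,\|\widehat G\|^2\,\|D^{1/2}\widehat GD_l^{1/2}\|_2^2\le C\lambda^2w .
$$

The other two contributions are at most $C\lambda w^2\le C\lambda^2w$. ∎

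### One round

We next average over the drawn index. For $t\le\theta_l$, conditions (4.2) and (4.4) give

$$
\frac1N\sum_{k\in U_r}\operatorname{tr}(D_lG^*PD_kG)\le\frac{2\eta_r}{N\rho}\operatorname{tr}D_lG^*G\le\frac{40\operatorname{Im}q_l(t-1)}{N\rho}\le\frac CN . \tag{4.9}
$$

A round has $N$ steps. Therefore Lemma 2, with $v=1$, applies to the increments of $q_l/\lambda_r$ stopped at $\theta_l$. Define

$$
Y_{l,r}=\lambda_r^{-1}\max_{rN\le t\le(r+1)N}\big|q_l(t\wedge\theta_l)-q_l(rN\wedge\theta_l)\big| ,
$$

where $\wedge$ denotes the minimum. Conditionally on the past before round $r$, we have $\langle e^{cY_{l,r}}\rangle\le e$.

Let $\pi_{l,r}\ge0$ be any weights that are known before round $r$ and satisfy $\sum_l\pi_{l,r}\le1$. Jensen's inequality and successive conditioning give

$$
\Big\langle\exp\Big(c\sum_{r,l}\pi_{l,r}Y_{l,r}\Big)\Big\rangle\le e^R .
$$

Hence

$$
\text{the event }\ \sum_{r,l}\pi_{l,r}Y_{l,r}\ge\frac{\nu\epsilon}{100}\ \text{ is rare.} \tag{4.10}
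$$

This holds whatever happens at the other sites and columns. For this reason we shall never need a union bound over the system.

### Good sites and good columns

Call a site $j$ *good* if

$$
|\tau_j(r)-p_r|\le \frac{p_r}2+\frac{\epsilon}{10}\ \ (0\le r\le R),\qquad \beta_j:=\sum_{k\ \rm accepted}s_{jk}|\sigma_k-m|\le\frac\eta2 . \tag{4.11}
$$

Call a column $k$ *good* if $\theta_k>RN$ and $\sum_{j\ \rm bad}s_{jk}\le\nu^{-3}$. Here "bad" means not good.

**Lemma 4.** *A good site is active at every step. A good column is accepted when it is first drawn. For each given site or column, the event that it is bad is rare.*

*Proof.* The first condition in (4.11) implies the first condition in (4.2). At any time,

$$
Z_{jj}=z+m\Big(1-{\sum}'s_{jk}\Big)-{\sum}'s_{jk}(\sigma_k-m),
$$

where the sums run over the columns accepted so far at steps when $j$ was active. Thus during round $r$ a good site has

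$$
\operatorname{Im}Z_{jj}\ge\eta+\rho\tau_j(r+1)-\beta_j\ge0.4\,\eta+\rho p_r/8\ge\eta_r/10 .
$$

This proves the first assertion, and the second follows from it.

The indicators of the events $k\in U_r$ are negatively associated, so Bernstein's inequality applies to $\tau_j(r)$ [20]. Since $s_{jk}\le1/\nu$, the first condition in (4.11) fails with probability at most $2(R+1)e^{-c\nu\epsilon}$.

For an accepted column, $\sigma_k-m=\sigma_km(q-m)$. Hence

$$
|\sigma_k-m|\le2\nu^{-2}+2\sum_{r:\,k\in U_r}\lambda_rY_{k,r}.
$$

Take $\pi_{k,r}=s_{jk}\mathbf 1\{k\in U_r\}/\tau_j(r)$, with value zero if $\tau_j(r)=0$. When the first condition in (4.11) holds, $\lambda_r\tau_j(r)\le2/(\nu\rho)$, and so

$$
\beta_j\le2\nu^{-2}+\frac4{\nu\rho}\sum_{r,k}\pi_{k,r}Y_{k,r}.
$$

By (4.10) this is at most $\eta/2$ outside a rare event. So it is rare for site $j$ to be bad.

If $\theta_k\le RN$, then $\rho/10<(\nu\eta)^{-1}\sum_rY_{k,r}$, which is rare by (4.10). The other condition on a good column fails only rarely by Markov's inequality. ∎

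## V. The quarter-circle law

Let $F$ be the distribution function of the $2N$ numbers $\pm\omega_i$. Then $\sup|F-F_0|=\Delta/2$. We first estimate the smoothed difference

$$
H(z)=\frac1\pi\int\frac{\eta\,(F-F_0)(y)}{(y-\omega)^2+\eta^2}\,dy=-\frac1\pi\operatorname{Im}\int\log(y-z)\,d(F-F_0)(y).
$$

All logarithms are principal branches.

**Lemma 5.** *Under assumption (4.1), $|H(z)|\le C\epsilon$ outside a rare event.*

*Proof.* We follow the logarithm of the determinant along the process of Section IV.

*The exceptional sets.* Let $J$ be the set of sites that are bad or have $\sum_{k\ \rm bad}s_{jk}>\epsilon$. By Lemma 4 and Markov's inequality, outside a rare event,

$$
|J|+\#\{\text{bad columns}\}\le N\nu^{-5}. \tag{5.1}
$$

Put $d_k=m-\sigma_k$ for accepted columns and $d_k=m$ for the others. Always $|d_k|\le3$. A column that is never accepted is either bad or belongs to $U_R$. For $j\notin J$ we have $\tau_j(R)\le\epsilon$, and therefore

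$$
\sum_ks_{jk}|d_k|\le\beta_j+2\epsilon\le3\eta . \tag{5.2}
$$

Summing over the sites, and using $|U_R|=\sum_j\tau_j(R)$, we find that on the event (5.1)

$$
\sum_k|d_k|\le4N\eta,\qquad \#\{\text{columns never accepted}\}\le2N\epsilon . \tag{5.3}
$$

*The determinant.* For $\operatorname{Im}X<0$ let $\Lambda(X)=\operatorname{tr}\log X$. This is a continuous branch of $\log\det X$. Put

$$
\Phi_t=\operatorname{Im}\big[\Lambda(X_t)+m\operatorname{tr}Z_t\big].
$$

In an accepted step, the change of $Z$ adds $\sigma q+O(\rho\lambda)$ to $\Lambda$, by (4.6). It adds $-m\sigma+O(\nu^{-3})$ to $m\operatorname{tr}Z$. The new column adds to $\operatorname{Im}\Lambda$ the amount

$$
\chi\,[\arg(z+\hat q+\xi)-\arg z]=\arg(z+\hat q)-\arg z+\phi ,
$$

which defines $\phi$. For either value of $\chi$,

$$
\phi=\operatorname{Im}\frac{\xi}{z+\hat q}+O(|\xi|^2),\qquad |\phi|\le C\min(1,|\xi|).
$$

The function $q\mapsto\log(z+q)-(q-m)/(z+q)$ has zero derivative at $q=m$. Also $|q-m|^2\le C\rho|d_k|$, because $|d_k|=|\sigma m|\,|q-m|$ and $|z|\le3$. The step therefore changes $\Phi$ by

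$$
\arg(z+m)-\arg z+\phi+O\big(\rho\lambda_r+\rho|d_k|+\nu^{-3}\big). \tag{5.4}
$$

Consider the three sums of $\phi$, of $1-\chi$ and of $\rho\lambda_r$ over the accepted steps. Their terms are bounded. Given the past and the drawn index, each term has mean and mean square $O(\rho\lambda_r)$, by (4.6). The conditional probability that a step is accepted is at most

$$
\frac2N\sum_{k\in U_r}\operatorname{tr}PD_k\le\frac{4\eta_r}{\rho}.
$$

So Lemma 2 applies with $v=RN/\nu$. Each of the three sums exceeds $N\epsilon$ in absolute value with probability at most $\exp(RN/\nu-cN\epsilon)$. This is rare, by (4.1) and $N\ge\nu$.

From now on we exclude these events and assume (5.1). Summing (5.4) and using (5.3) gives

$$
\frac{\Phi_{RN}}N=\operatorname{Im}\big[\log(-z-m)+m(z+m)\big]+\arg(z+m)-\arg z+O(\epsilon). \tag{5.5}
$$

*Removing the effective medium.* Let $X,G,Z,\widetilde M,q_k$ now denote the final values, and put $W=Z-z$. Then $W=\sum_kd_kD_k+W'$, where $W'$ is diagonal, is supported on the bad sites, and has norm at most 2. By (5.1), (5.3) and $\|G\|\le\nu$,

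$$
|\operatorname{tr}W(G-m)|\le\sum_k|d_k|\,|q_k-m|+C\nu|J|\le CN\epsilon . \tag{5.6}
$$

Split $W=W_0+W_1$, where $W_1$ is the part supported on $J$. By (5.1) and (5.2),

$$
\|W_0\|\le3\eta,\qquad \|W_1\|_2^2\le CN\nu^{-5}.
$$

Since $\operatorname{tr}G=\sum_kq_k$, Eqs. (4.4) and (5.1) give $\|G\|_2^2\le CN\rho/\eta$.

For $0\le\kappa\le1$ let $Q_\kappa=(X+\kappa W)^{-1}$. The diagonal matrix $Z-\kappa W$ is a convex combination of $Z$ and $z$, so $\|Q_\kappa\|\le20/\eta\le\nu$. From $Q_\kappa=G-\kappa GWQ_\kappa$ we obtain

$$
\|Q_\kappa\|_2\le C\|G\|_2+\nu^2\|W_1\|_2\le C(N\rho/\eta)^{1/2},
$$

$$
\|WQ_\kappa\|_2\le3\eta\|Q_\kappa\|_2+\nu\|W_1\|_2\le C(N\epsilon)^{1/2}.
$$

Hence $|\operatorname{tr}W(Q_\kappa-G)|\le\|WQ_0\|_2\|WQ_\kappa\|_2\le CN\epsilon$. Combining this with (5.6) gives

$$
\Lambda(\widetilde M/z-z)=\Lambda(X)+\int_0^1\operatorname{tr}WQ_\kappa\,d\kappa=\Lambda(X)+m\operatorname{tr}W+O(N\epsilon).
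$$

Equation (5.5) now becomes

$$
\frac1N\operatorname{Im}\Lambda(\widetilde M/z-z)=\operatorname{Im}\big[2\log(-z-m)+m^2-\log(-z)\big]+O(\epsilon). \tag{5.7}
$$

*Returning to $A$.* We have $\widetilde M=\widetilde A\widetilde A^T$, where the $k$th column of $\widetilde A$ is $\chi Pa_k$ if $k$ was accepted and zero otherwise. The matrices $A$ and $\widetilde A$ differ only in bad rows, in columns never accepted, and in columns with $\chi=0$. Thus $A-\widetilde A$ has rank $O(N\epsilon)$. If $\widetilde F$ is defined from $\widetilde A$ as $F$ is from $A$, then $\sup|F-\widetilde F|\le C\epsilon$.

Finally, we use the two identities

$$
\frac1N\Lambda(\widetilde M/z-z)=2\int\log(y-z)\,d\widetilde F(y)-\log(-z),
$$

$$
\int\log(y-z)\,dF_0(y)=\log(-z-m)+\frac{m^2}2 .
$$

The first follows from $y^2/z-z=(y-z)(-y-z)/(-z)$. In the second, both sides have derivative $-m$ and the same behavior at infinity. Inserting them into (5.7) proves the lemma. ∎

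It remains to pass to the real axis, by a smoothing argument of Esseen's type.

*Proof of the Theorem for Model I.* We may assume $x<1$. Put $\epsilon=x/C_1$ with a large absolute constant $C_1$. Then (4.1) holds if the constant in (2.2) is large enough.

For $|\omega|\le2$ the function

$$
\eta\operatorname{Im}m(\omega+i\eta)=\int\frac{\eta^2}{(y-\omega)^2+\eta^2}\,dF_0(y)
$$

is increasing in $\eta$. It tends to zero with $\eta$ and is at least $1/17$ at $\eta=1$. So it equals $\epsilon$ at a unique height $\eta(\omega)\le1$.

Apply Lemma 5 at the points $\omega+i\eta(\omega)$ with $\omega\in[-2,2]\cap\nu^{-1}\mathbb Z$. There are at most $4\nu+1$ of them. Outside a rare event, $|H|\le C\epsilon$ at all these points.

Suppose that nevertheless $\Delta>x$, and put $d=\Delta/2$. By the symmetry of $F$ and $F_0$, there is a point $y_0\ge-2$ with $F(y_0)-F_0(y_0)=d$. Choose $y_1$ with $F_0(y_1)=F_0(y_0)+d/2$. On the interval $I=[y_0,y_1]\subset[-2,2]$ we then have $F-F_0\ge d/2$.

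The density of $F_0$ is at most $1/\pi$, so $|I|\ge\pi d/2$. Hence the middle third of $I$ contains a point $\omega\in\nu^{-1}\mathbb Z$. At the height $\eta=|I|/100$ we have

$$
\eta\operatorname{Im}m\ge \frac{d}{2(10^4+1)}>\epsilon ,
$$

so $\eta(\omega)\le|I|/100$. The Poisson kernel at $\omega+i\eta(\omega)$ then has mass at most $0.02$ outside $I$. It follows that

$$
H\ge0.98\,\frac d2-0.02\,d\ge\frac d3>\frac{C_1\epsilon}6 .
$$

For large $C_1$ this is a contradiction. Thus the event $\Delta>x$ is rare. For large $L$ its probability is at most $e^{-c\nu x}$. ∎

## VI. A sparse random matrix

In Model II the elements of one row are not independent, and the number of nonzero elements in a column fluctuates. Since $A$ and $A^T$ have the same singular values, we take the rows as the independent vectors $a_k$. Then $D_k=1/N$, and (3.1) holds. It remains to verify Lemma 1.

Let $\Theta$ be the set of $n$ occupied positions. Let $D_\Theta$ be the diagonal matrix equal to $1/n$ on $\Theta$ and to zero elsewhere. Given $\Theta$, Lemma 1 holds with $D_\Theta$ in place of $D$. Denote the corresponding quantities by $\xi_\Theta$, $b_\Theta$ and $y_\Theta$. Then $\langle b_\Theta\rangle=b$, $\langle y_\Theta\rangle=y$, and

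$$
\xi_B=\xi_\Theta+\zeta,\qquad \zeta=\frac1n\sum_{j\in\Theta}B_{jj}-\frac1N\operatorname{tr}B .
$$

The variance formula for sampling without replacement gives $\langle|\zeta|^2\rangle\le b/n$. This proves the first bound in (3.2).

A set conditioned to contain $j$ is obtained from an unconditioned set by exchanging at most one element. Therefore

$$
|\langle\zeta\mid j\in\Theta\rangle|\le\frac{2\|B\|}n,\qquad \langle|\zeta|^2\mid j\in\Theta\rangle\le\frac{2b}n+\frac{8\|B\|^2}{n^2},\qquad \langle b_\Theta\mid j\in\Theta\rangle\le b+\frac{\|B\|^2}n .
$$

The second bound in (3.2) follows from

$$
\langle(u^Ta)^2\zeta\rangle=\frac1N\sum_ju_j^2\langle\zeta\mid j\in\Theta\rangle .
$$

For (3.3) we use $\psi(\xi_B)\le4\psi(\xi_\Theta)+4|\zeta|^2$ and obtain

$$
\langle|u^Ta|^2\psi(\xi_B)\rangle\le\frac CN\sum_j|u_j|^2\Big\langle\frac{b_\Theta+\|B\|}\nu+|\zeta|^2\,\Big|\,j\in\Theta\Big\rangle\le\frac{C(b+\|B\|)y}{\nu},
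$$

since $\|B\|\le\nu\le n$. This completes the proof of the Theorem. ∎

Beltukov and Parshin asserted that zero mean and finite variance suffice for the quarter-circle law. We can now prove this with an explicit error.

**Corollary.** *Let $\langle\alpha\rangle=0$ and $\langle\alpha^2\rangle=1$, and put $\ell=\langle\alpha^2\min(1,\alpha^2/n)\rangle$. In Model II, and on every regular pattern,*

$$
\langle\Delta\rangle\le C\ell\log(2/\ell). \tag{6.1}
$$

*Proof.* We may assume that $\ell$ is small. Put $\alpha_1=\alpha\mathbf 1\{\alpha^2\le n\}$. Then $\operatorname{Prob}(\alpha_1\ne\alpha)\le\ell/n$, and $\mu=\langle\alpha_1\rangle$ satisfies $|\mu|\le\ell/\sqrt n$.

Independently, with probability $|\mu|/(\sqrt n+|\mu|)\le\ell/n$, replace $\alpha_1$ by $-\sqrt n\operatorname{sgn}\mu$. The resulting variable has zero mean, variance $1+O(\ell)$ and fourth moment at most $2n\ell$.

These two operations change at most $2N\ell$ elements of $A$ on average. By the rank inequality they change $\langle\Delta\rangle$ by $O(\ell)$. Rescaling to unit variance costs another $O(\ell)$, since $\mathcal N_0$ has a bounded density with bounded support. The Theorem now applies with $\nu\ge c/\ell$. ∎

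For any fixed distribution with finite variance, $\ell\to0$ as $n\to\infty$. If $\langle|\alpha|^{2+\gamma}\rangle$ is finite for some $0<\gamma\le2$, then (6.1) is $O(n^{-\gamma/2}\log n)$.

## VII. The cubic lattice with random bonds

Consider a cube of side $w$ in $\mathbb Z^d$. Let $A_{jk}$ be an independent copy of $\alpha/\sqrt n$ whenever $j-k$ belongs to a fixed set of $n$ lattice vectors, and let it be zero otherwise. Suppose that the coordinates of these vectors are at most $b<w/2$ in absolute value. The lattice of Ref. [2] has $d=3$, $n=7$ and $b=1$.

With periodic boundary conditions this pattern is regular. Passing to free boundaries changes at most $2dbN/w$ rows. For $\langle\alpha^4\rangle<\infty$ the Theorem and the rank inequality therefore give

$$
\langle\Delta\rangle\le C\langle\alpha^4\rangle\frac{\log (2n)}{n}+\frac{2db}{w}. \tag{7.1}
$$

The last term vanishes in the thermodynamic limit, and the first does not depend on $d$. This proves the statement of Ref. [2] that the density of states tends to the quarter circle as the interaction radius grows, and it gives the rate.

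The bound controls the spectrum on short frequency intervals. On an interval of length $h$ inside $[0,2-\gamma]$, with $\gamma>0$ fixed, the mean number of modes has its quarter-circle value up to a relative error $O(\log n/(nh))$. The interval may start at $\omega=0$. Zero modes, or a low-frequency singularity such as the one seen in Ref. [2], can thus carry an excess fraction of at most $O(\log n/n)$ of the modes. The same holds for the tail above $\omega=2$.

We have not optimized the constants, and (7.1) is not meant as a numerical estimate for $n=7$.

## VIII. The accuracy of the bound

We first show that the factor $1/n$ is needed on every regular pattern and at every size. Take $\alpha=\pm1$. Then $M_{jj}=1$ and

$$
\sum_{l\ne j}\langle M_{jl}^2\rangle=\sum_k\sum_{l\ne j}s_{jk}s_{lk}=1-\frac1n .
$$

The fourth moment of the quarter-circle law is 2. Hence

$$
-\frac1n=\Big\langle\frac1N\operatorname{tr}M^2\Big\rangle-2=\int_0^\infty4\omega^3\langle\mathcal N_0-\mathcal N\rangle\,d\omega\ge-16\langle\Delta\rangle ,
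$$

because the integrand is nonnegative for $\omega>2$. For random signs on any regular pattern with $n\ge2$ we thus have

$$
\frac1{16n}\le\langle\Delta\rangle\le C\,\frac{\log n}{n}. \tag{8.1}
$$

The logarithm cannot be removed from a bound that is uniform in $N$. Take $N=n$ and Gaussian $\alpha$, a case that belongs to both models. The eigenvalues $x_i$ of $nM$ have joint density proportional to

$$
\prod_i x_i^{-1/2}e^{-x_i/2}\prod_{i<j}|x_i-x_j| .
$$

Let $K_n(x)$ count those not exceeding $x$. We use two known results, which are needed only here.

1. Superpose two independent such spectra of sizes $n$ and $n+1$, and keep the even-numbered points. Forrester and Rains [21] showed that the result is the Laguerre unitary ensemble of size $n$ with weight $e^{-x}$. Its counting function $K^{U}$ therefore satisfies $|2K^U-K_n-K_{n+1}|\le1$.
2. By the optimal rigidity theorem of Lu and Yue [22], $\sup_x|K^U(x)-n\mathcal N_0(\sqrt{x/n})|\ge c\log n$ with probability tending to one.

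Put $e_n=\langle\sup_x|K_n(x)-n\mathcal N_0(\sqrt{x/n})|\rangle=n\langle\Delta\rangle$. The function $n\mathcal N_0(\sqrt{x/n})$ changes by $O(1)$ when $n$ is replaced by $n+1$. The two results then give $e_n+e_{n+1}\ge c\log n-C$. Adding one row and one column is a change of rank at most two, so $e_{n+1}\le e_n+C$. Consequently, for large $n$,

$$
\langle\Delta\rangle\ge c\,\frac{\log n}{n}\qquad(N=n,\ \text{Gaussian elements}). \tag{8.2}
$$

## IX. Conclusion

The quarter-circle law for $M=AA^T$ holds at a fixed number $n$ of bonds with an error $O(\log n/n)$ in the integrated density of states. The bound is uniform in the frequency, in the size of the system and in the topology of the bonds, and it requires only a finite fourth moment. By (8.2), it is the best possible bound with this uniformity. With only a finite variance the law still holds uniformly, with the error (6.1).

Two questions remain open here. For an infinite system, (8.1) leaves a factor $\log n$ between the upper and lower bounds, and we do not know whether it is needed in that limit. Our argument also concerns only the number of modes, and does not decide whether they are localized.
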